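\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem*{rmk}{Remark}
\def\C{\mathbb C}\def\PP{\mathbb P}\def\A{\mathbb A}
\def\T{\mathcal T}\def\B{\mathcal B}
\def\g{\mathfrak g}\def\p{\mathfrak p}\def\b{\mathfrak b}
\def\Hom{\operatorname{Hom}}\def\ad{\operatorname{ad}}

\title{Deciding the Vanishing of Classical and Quantum Schubert Products on Isotropic Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic polynomial-time algorithm that decides whether a given term occurs in a product of Schubert classes on an orthogonal or symplectic Grassmannian. It applies to any number of factors, in ordinary and in small quantum cohomology, and it covers the even orthogonal groups. The algorithm is a local search among small integer flags.
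\end{abstract}

\section{Introduction}

Monk's rule, which Huang \cite{Hu} proved bijectively with bumpless pipe dreams, is the first case of the problem of multiplying Schubert classes. In type A the general problem has recently received several answers \cite{ST,La,HY}. In particular, Hodges and Yin \cite{HY} showed that the structure constants count objects that can be recognized in polynomial time. Much of their work goes into removing randomness from a test of linear algebra.

The same obstacle arises in the simpler question of which terms occur in a product. Pak and Robichaux \cite{PR} answered that question in randomized polynomial time. For ordinary Grassmannians there is a deterministic algorithm, based on the saturation theorem and linear programming \cite{KT,DM}. Recursive criteria of Horn type are known for cominuscule spaces \cite{PS} and for symplectic and odd orthogonal Grassmannians \cite{BK2}, but they involve exponentially many inequalities.

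In this paper we give a deterministic algorithm for all isotropic Grassmannians. We then modify it to handle their Gromov--Witten invariants in every degree. We know of no earlier such algorithm for the non-maximal even orthogonal Grassmannians, or for the quantum cohomology of non-maximal isotropic Grassmannians of any type. This falls well short of what one really wants outside type A. We obtain no counting rule, and the method does not reach complete flag varieties.

We borrow three ideas. The tangent space criterion is that of Belkale, Belkale--Kumar and Purbhoo \cite{Be,BK1,Pu}. Following the kernel and image of an excess tangent vector goes back to Schofield \cite{Sc} and Belkale \cite{Be,Be2}; see also \cite{PS}. Maximizing a rank by changing one variable at a time, guided by a finer score, is Geelen's method for matrix completion \cite{Ge}.

\begin{defn}
Let $V=\C^N$ carry the standard antidiagonal symmetric or alternating form $\langle\ ,\ \rangle$. Let $G$ be the identity component of its isometry group, and $B$ the subgroup of upper triangular matrices. For $1\le k\le N/2$, let $P\subseteq G$ be the stabilizer of $F=\operatorname{span}(e_1,\dots,e_k)$. We call $G/P$ an \textbf{isotropic Grassmannian}. For an element $w$ of the Weyl group, the \textbf{Schubert variety} $\Omega_w$ is the closure of $BwP/P$.
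\end{defn}

For example, if the form is symmetric, $N=2n$ and $k=1$, then $G/P$ is a quadric with two families of maximal linear spaces. Whether two such spaces must meet depends on their families and on the parity of $n$. Our algorithm needs no special treatment of such parity conditions.

Weyl group elements are given as permutations of $1,\dots,N$. For a product of $m$ classes, ``polynomial'' means bounded by a fixed polynomial in $m$ and $N$.

\begin{defn}
Let $\B=G/B$ and $\T=\g/\p$. A flag $E=gB\in\B$ determines the Schubert cell $gBwP/P$. This cell contains the base point exactly when $E$ lies in
\[Y_w=Pw^{-1}B/B.\]
Its tangent space there is $\T(E)=(\b_E+\p)/\p$, where $\b_E$ is the Lie algebra of $gBg^{-1}$.
\end{defn}

\section{A Local Search for Transverse Flags}

Fix $w_1,\dots,w_m$, and put $Y=\prod_iY_{w_i}$. For $E=(E_1,\dots,E_m)\in Y$, let
\[K(E)=\bigcap_i\T(E_i),\qquad \kappa=\min_{E\in Y}\dim K(E),\qquad
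\delta=\dim G/P-\sum_i\operatorname{codim}\Omega_{w_i}.\]

\begin{thm}[Tangent space criterion \cite{Be,BK1,Pu}]\label{thm:crit}
The product $[\Omega_{w_1}]\cdots[\Omega_{w_m}]$ is nonzero if and only if $\kappa=\delta$.
\end{thm}

\begin{proof}
The variety $G\times^PY$ parametrizes $m$ flags together with a common point of their cells. It is smooth and irreducible of dimension $m\dim\B+\delta$. The differential of its projection to $\B^m$ has kernel $K(E)$. By generic smoothness, the image has codimension $\kappa-\delta$. By Kleiman's theorem \cite{Kl}, the product is nonzero exactly when the cells of general flags meet, that is, when the image is dense.
\end{proof}

In this section we prove the following.

\begin{thm}\label{thm:main}
There is a deterministic polynomial-time algorithm that finds $E\in Y$ with $\dim K(E)=\kappa$. Hence the vanishing of a product of Schubert classes on an isotropic Grassmannian can be decided in polynomial time.
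\end{thm}

We first study the orbits of $P$ on $\T$. Put $W=F^\perp/F$. Restriction to $F$ identifies $\T$ with the space of linear maps $x:F\to V/F$ satisfying $\langle xa,b\rangle+\langle a,xb\rangle=0$. In the standard basis, $x$ amounts to an arbitrary map $A_x:F\to W$ together with the form $S_x(a,b)=\langle xa,b\rangle$ on $F$. This form is alternating in the orthogonal case and symmetric in the symplectic case.

A \textbf{frame} is a tuple of subspaces $\rho=(R_0,R,Z,I)$ with
\[R_0\subseteq R\subseteq F,\qquad Z\subseteq I\subseteq Z^\perp\subseteq W.\]
The frames with given dimensions form a smooth projective variety $\Pi$, possibly disconnected. Indeed, we choose a flag in $F$, an isotropic subspace $Z$, and a subspace of $Z^\perp/Z$. By Witt's theorem, $P$ has finitely many orbits on $\Pi$, and the orbit of a frame with $Z=I\cap I^\perp$ is open. Let
\[U(\rho)=\{y\in\T: y(R_0)=0,\ y(R)\subseteq I\}.\]
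An element of $U(\rho)$ is given by a form on $F/R$, a map $R/R_0\to I$, and an extension of that map to $F/R_0\to W$. So the spaces $U(\rho)$ form a vector bundle over $\Pi$.

The \textbf{frame of} $x\in\T$, written $\rho(x)$, is defined by
\[R_0=\ker x,\qquad R=\operatorname{rad}S_x,\qquad I=x(R),\qquad Z=I\cap I^\perp.\]
The map $x\mapsto\rho(x)$ is $P$-equivariant, so it is a morphism on each orbit.

\begin{lemma}\label{lem:open}
The vectors with frame $\rho(x)$ form an open subset of $U(\rho(x))$, and they all lie in $P\cdot x$. In particular, $P$ has finitely many orbits on $\T$.
\end{lemma}

\begin{proof}
A vector $y\in U(\rho(x))$ has frame $\rho(x)$ exactly when $S_y$ is nondegenerate on $F/R$ and $y:R/R_0\to I$ is invertible. These conditions are open.

Let $y$ be such a vector, and write $R=R_0\oplus R_1$ and $F=R\oplus R_2$. The group $P$ contains $GL(F)$, acting trivially on $W$. Using $GL(R_1)\times GL(R_2)$, we may arrange that $y|_R=x|_R$ and $S_y=S_x$.

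For each $\eta\in\Hom(V/F^\perp,W)$, some element of the unipotent radical of $P$ fixes $F$ pointwise and acts on $V/F$ by $1+\eta$. It keeps $S_y$ and adds $\eta\circ\bar y$ to $A_y$, where $\bar y:F\to V/F^\perp$ is induced by $y$. Since $\ker\bar y=R$, we can add in this way any map $F\to W$ that vanishes on $R$. Adding $A_x-A_y$ takes $y$ to $x$.
\end{proof}

\begin{lemma}\label{lem:spherical}
The group $P$ has finitely many orbits on $\Pi\times\B$.
\end{lemma}

\begin{proof}
Call a subgroup of a connected reductive group \emph{spherical} if it has finitely many orbits on the flag variety. We must show that the stabilizer in $P$ of any frame is spherical in $G$. We use two facts.

First, the identity component of the fixed group of an involution is spherical \cite{Sp}. Second, let $L\ltimes N'$ be the Levi decomposition of a parabolic subgroup. If $H$ is spherical in $L$, then $H\ltimes N'$ is spherical. This holds because the parabolic subgroup has finitely many orbits on the flag variety, and the quotient of each orbit by $N'$ is the flag variety of $L$.

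Let $G_W$ be the connected isometry group of $W$, and put $Z'=I\cap I^\perp\supseteq Z$. The stabilizer of $(Z,I)$ in $G_W$ contains
\begin{itemize}
\item the unipotent radical of the stabilizer of $Z'$,
\item a Borel subgroup of $GL(Z')$, and
\item the connected centralizer of the isometry of $Z'^\perp/Z'$ that is $1$ on $I/Z'$ and $-1$ on $I^\perp/Z'$.
\end{itemize}
By the two facts, it is spherical in $G_W$. The stabilizer of $(R_0,R)$ is parabolic in $GL(F)$. We conclude by applying the second fact to $P$, whose Levi factor is $GL(F)\times G_W$.
\end{proof}

Finiteness of the set of orbits lets us recognize an orbit, within a family, by its dimension.

\begin{lemma}\label{lem:special}
Let $\gamma$ be a morphism from an irreducible variety $S$ to a variety with finitely many $P$-orbits. Then there is an orbit $O$ such that $\gamma^{-1}(O)$ is dense and open. For every $s\in S$ we have $\dim P\cdot\gamma(s)\le\dim O$, with equality only if $\gamma(s)\in O$.
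\end{lemma}

\begin{proof}
Some orbit $O$ has dense preimage, so $\gamma(S)\subseteq\overline O$. The orbit is open in its closure, and $\overline O\setminus O$ has smaller dimension.
\end{proof}

Next we put coordinates on the flags. Let $u_\alpha(s)=\exp(se_\alpha)$ denote the root subgroups. The roots of $\p$ that are not roots of $w_i^{-1}Bw_i$ are the roots of a unipotent subgroup of $P$. The orbit of $w_i^{-1}B$ under this subgroup is free, and it is open in $Y_{w_i}$. Taking the product over these roots in a fixed order, set
\[E_i(t)=\prod_\alpha u_\alpha(t_{i,\alpha})\cdot w_i^{-1}B.\]
This gives an open embedding $t\mapsto E(t)$ of an affine space $\A$ into $Y$. The space $K(t):=K(E(t))$ is the kernel of an explicit matrix. Its entries are polynomials of degree at most two in each coordinate of $t$.

Use root vectors as a basis of $\T$. A \textbf{pivot set} for $t$ is a set $J$ of coordinates on $\T$ such that the projection $K(t)\to\C^J$ is an isomorphism. Let $x_j\in K(t)$, for $j\in J$, be the preimages of the unit vectors. The \textbf{score} is
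\[\sigma(t,J)=\Big(-\dim K(t),\ \ \sum_j\dim P\cdot x_j,\ \ \sum_{i,j}\dim P\cdot\big(\rho(x_j),E_i(t)\big)\Big),\]
and scores are compared lexicographically. The dimension of an orbit is the codimension in $\p$ of the Lie algebra of the stabilizer. So the score is computed by linear algebra.

\begin{lemma}\label{lem:line}
There is a polynomial bound $M$ with the following property. Let $J$ be a pivot set for $t$. Let $t(s)$ be obtained by replacing one coordinate of $t$ with $s$, and say $t(s_0)=t$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $\dim K(t(s))<\dim K(t)$ for some $s\in\{0,\dots,M\}$.
\item[(b)] For some $s\in\{0,\dots,M\}$, the set $J$ is a pivot set for $t(s)$ and $\sigma(t(s),J)>\sigma(t,J)$.
\item[(c)] Each $x_j$ extends to a holomorphic curve $x_j(s)\in K(t(s))$ near $s_0$, such that for all $i$,
\[x_j(s)\in P\cdot x_j,\qquad \big(\rho(x_j(s)),E_i(t(s))\big)\in P\cdot\big(\rho(x_j),E_i(t)\big).\]
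\end{enumerate}
\end{lemma}

\begin{proof}
Consider a matrix over $\C[s]$ whose size and entry degrees are at most $D$, and fix a nonzero minor of largest size. This minor has at most $D^2$ zeros. By Cramer's rule, the kernel and the image have bases of degree at most $D^2$ that specialize to bases away from these zeros.

The score is obtained from such operations, nested to a bounded depth. We compute $K$, then the $x_j$, then their frames, and then the stabilizers. So we may perform the computation over $\C(s)$, and it specializes correctly for all but polynomially many values of $s$. Let $M$ bound their number. Then some $s\in\{0,\dots,M\}$ behaves like a general point of the line.

Suppose that (a) and (b) fail. Since (a) fails, $\dim K(t(s))$ is constant near $s_0$. So $J$ remains a pivot set, and the vectors $x_j(s)$ are regular at $s_0$. Since (b) fails, the score at a general point of the line is at most $\sigma(t,J)$.

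By Lemmas \ref{lem:open} and \ref{lem:special}, each term in the second entry of the score is at least as large for general $s$ as at $s_0$. So equality holds term by term, and $x_j(s)\in P\cdot x_j$ near $s_0$. Hence $\rho(x_j(s))$ is regular at $s_0$. The same argument for the third entry, using Lemmas \ref{lem:spherical} and \ref{lem:special}, gives the rest of (c).
\end{proof}

The algorithm changes one coordinate at a time, for as long as it can raise the score.

\medskip
\begin{algorithm}[H]
\KwData{$N$, $k$, the type of the form, and $w_1,\dots,w_m$}
$t\gets0$\;
$J\gets$ a pivot set for $t$\;
\ForEach{$t'$ obtained from $t$ by setting one coordinate to a value in $\{0,\dots,M\}$}{
\uIf{$\dim K(t')<\dim K(t)$}{$t\gets t'$, $J\gets$ a pivot set for $t'$, and restart the loop\;}
\ElseIf{$J$ is a pivot set for $t'$ and $\sigma(t',J)>\sigma(t,J)$}{$t\gets t'$, and restart the loop\;}
}
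\Return{$t$}
\caption{}\label{alg}
\end{algorithm}

\begin{prop}\label{prop:time}
Algorithm \ref{alg} terminates in polynomial time.
\end{prop}

\begin{proof}
Each restart raises the score. Since $|J|$ and $\dim P$ are at most $N^2$, the score takes at most $(N^2+1)(N^4+1)(mN^4+1)$ values. Each pass through the loop examines polynomially many points. Their coordinates lie in $\{0,\dots,M\}$, so the matrices involved have rational entries of polynomial bit size.
\end{proof}

It remains to see that the point where the search stops is optimal.

\medskip
\noindent\emph{Proof of Theorem \ref{thm:main}.}
Let $t$ be the output, and write $E=E(t)$. Case (c) of Lemma \ref{lem:line} holds in every coordinate direction. Fix $j\in J$ and write $x=x_j$. For each $i$, let
\[C_i=\{(\rho,E',y):(\rho,E')\in P\cdot(\rho(x),E_i),\ y\in U(\rho)\cap\T(E')\}.\]
This is a homogeneous vector bundle over a single orbit, so it is smooth. By Lemma \ref{lem:open}, the condition $\rho(y)=\rho$ defines an open subset $C_i^\circ$, on which $y\in P\cdot x$. The map $C_i^\circ\to P\cdot x$ is equivariant with homogeneous target, hence a submersion. Therefore the fiber product
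\[C=C_1^\circ\times_{P\cdot x}\cdots\times_{P\cdot x}C_m^\circ\]
is smooth.

By (c), every coordinate line through $t$ lifts locally to a holomorphic curve in $C$ through the point given by $(x,E)$. So the projection $C\to Y$ has surjective differential at that point. Since $C$ is smooth, the projection has a local section through it. In other words, $x_j$ extends to a holomorphic function $y_j(E')\in K(E')$ on a whole neighborhood of $E$ in $Y$.

Do this for every $j\in J$. The vectors $y_j(E')$ stay linearly independent near $E$, so $\dim K(E')\ge\dim K(E)$ on a neighborhood of $E$. This neighborhood meets the dense Zariski open set on which $\dim K=\kappa$. Hence $\dim K(E)=\kappa$. Proposition \ref{prop:time} and Theorem \ref{thm:crit} finish the proof.\hfill\qedsymbol

\section{Vanishing in Quantum Cohomology}

Let $\beta\in H_2(G/P)$ be an effective class with $\delta+c_1(\beta)=0$. This equation bounds the coordinates of $\beta$ polynomially. Put $z_i=i\in\PP^1$. Let $n_\beta(w_1,\dots,w_m)$ be the number of maps $f:\PP^1\to G/P$ of class $\beta$ such that each $f(z_i)$ lies in a general translate of $\Omega_{w_i}$. For $m\ge3$, this is the coefficient of $q^\beta$ times the class dual to $[\Omega_{w_m}]$ in the small quantum product of the other $m-1$ classes \cite[\S10]{FP}.

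\begin{thm}\label{thm:quantum}
For isotropic Grassmannians, the vanishing of $n_\beta(w_1,\dots,w_m)$ can be decided in deterministic polynomial time.
\end{thm}

We first describe the space to be searched. A map $f$ pulls back $G\to G/P$ to a principal $P$-bundle on $\PP^1$. Write $\beta=\sum\beta_a\alpha_a^\vee$ in terms of simple coroots. The pullback has the topological type of the bundle with transition function $z^\lambda$, where $\lambda=\pm\sum\beta_a\alpha_a^\vee$. The sign is chosen so that the associated bundle with fiber $\T$ has degree $c_1(\beta)$.

Let $\mathcal P_t$ be glued from trivial bundles on $\PP^1\setminus\infty$ and $\PP^1\setminus0$ by
\[z^\lambda\prod_{\alpha,l}u_\alpha(t'_{\alpha,l}z^l),\]
where $\alpha$ runs over the roots of $\p$ and $|l|\le|\langle\alpha,\lambda\rangle|$. Enlarge $\A$ by the coordinates $t'_{\alpha,l}$. Using the first trivialization, place the flag $E_i(t)$ in the fiber over $z_i$. For a $P$-variety $X$, write $X_t$ for the associated bundle over $\PP^1$. Now put
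\[K(t)=\{x\in H^0(\PP^1,\T_t):x(z_i)\in\T(E_i(t))\text{ for all }i\}.\]

Call $t$ \textbf{versal} if the Kodaira--Spencer map $T_t\A\to H^1(\ad\mathcal P_t)$ is onto. The point $t=0$ is versal, because the cocycles $z^le_\alpha$ in the given range span $H^1(\ad\mathcal P_0)$.

Let $\mathcal A_t\subseteq\ad\mathcal P_t$ be the subsheaf of sections whose value at each $z_i$ lies in $\b_{E_i(t)}$. The flag coordinates span the quotient sheaf. So at a versal point, the Kodaira--Spencer map $T_t\A\to H^1(\mathcal A_t)$ of the bundle with its flags is also onto.

\begin{lemma}\label{lem:qcrit}
We have $n_\beta(w_1,\dots,w_m)\ne0$ if and only if $K(t)=0$ for general $t\in\A$.
\end{lemma}

\begin{proof}
Consider the tuples $(f,E_1,\dots,E_m)$ such that $f$ has class $\beta$ and each $f(z_i)$ lies in the cell of $E_i$. They form a nonempty smooth variety $\mathcal Y$ of dimension $m\dim\B$. The kernel of the differential of $\mathcal Y\to\B^m$ is the space $K$ of the pulled back bundle with its flags. By Kleiman's theorem and generic smoothness, $n_\beta\ne0$ exactly when $K=0$ somewhere on $\mathcal Y$.

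The stack of $P$-bundles of our topological type, with flags of types $w_i$, is smooth and connected. On it, $K=0$ is an open condition. The quotient $\mathcal Y/G$ is the open substack where the induced $G$-bundle is trivial. The versal points of $\A$ also have nonempty open image. Both are therefore dense, which proves the lemma.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:quantum}.}
We modify Algorithm \ref{alg} so that it minimizes $\dim K(t)$ in this setting.

\smallskip
\emph{The new score.} Sections of $\T_t$ are polynomial vectors of polynomially bounded degree. We define pivot sets and the basis $x_j$ using their coefficients. For general $z$, the vector $x_j(z)$ lies in a fixed orbit $O_j$. Let $\Pi^j$ be the variety of frames containing $\rho(O_j)$. As $\Pi^j$ is projective, $z\mapsto\rho(x_j(z))$ extends to a section $\rho_j$ of $\Pi^j_t$ over all of $\PP^1$. This section consists of four subbundles, two of $F_t$ and two of $W_t$. Let $d_j$ be the sum of their degrees. We replace the score by
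\[\Big(-\dim K(t),\ \ \sum_j\dim O_j,\ \ -\sum_jd_j,\ \ \sum_{i,j}\dim P\cdot\big(\rho_j(z_i),E_i(t)\big)\Big).\]
We also restrict the loop to versal $t'$.

\smallskip
\emph{Running time.} The transition matrices and their inverses have polynomially bounded degree in $z^{\pm1}$. So $K(t)$ is the kernel of a matrix of polynomial size, and versality is the surjectivity of another such matrix. The entries of both have polynomially bounded degree in $t$.

Over $\C(z)$, the four subbundles are kernels and images, nested to a bounded depth. By Cramer's rule their degrees are bounded below by minus a polynomial. Their line summands have degrees bounded above by a polynomial, since they lie in $F_t$ or $W_t$. So after a twist of polynomial degree, each subbundle is globally generated and has no $H^1$. Its sections then form the kernel of a matrix of polynomial size, and they determine its degree and its fibers at the $z_i$.

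Thus the score is computable in polynomial time and takes polynomially many values. As in Lemma \ref{lem:line}, we can enlarge $M$ so that each coordinate line through a versal point has a value $s\in\{0,\dots,M\}$ that is versal and behaves like a general point. The proof of Proposition \ref{prop:time} applies again.

\smallskip
\emph{Lifting the coordinate lines.} Let $t$ be the output, and let $t(s)$ be a coordinate line with $t(s_0)=t$. As before, each $x_j$ extends to a family $x_j(s,z)$ that is regular near $s_0$. Apply Lemma \ref{lem:special} to this two-parameter family. Since the second entry of the score cannot be raised, $x_j(s,z)\in O_j$ near a general point of the curve $s=s_0$.

Each of the four subspaces in $\rho(x_j(s,z))$ therefore defines a saturated subsheaf of a vector bundle on the $(s,z)$ surface. This subsheaf is reflexive on a smooth surface, so it is locally free. Its restriction to $s=s_0$ has the same degree as its restriction to a general $s$. That restriction maps injectively to the corresponding subbundle of $\rho_j$, with torsion cokernel.

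So $d_j$ for general $s$ is at most $d_j$ at $s_0$, with equality only if all four cokernels vanish. Since the third entry of the score cannot be raised, they do vanish. Hence $\rho_j$ extends to a family of sections $\rho_j(s,z)$ that is regular near the whole curve $s=s_0$.

Finally, by Lemmas \ref{lem:spherical} and \ref{lem:special} and the fourth entry of the score, each pair $(\rho_j(s,z_i),E_i(t(s)))$ stays in one orbit near $s_0$.

\smallskip
\emph{Smoothness.} Fix $j$, and let $X=\{(\rho,y):\rho\in\Pi^j,\ y\in U(\rho)\}$. This is a smooth $P$-variety, and $\xi=(\rho_j,x_j)$ is a section of $X_t$. For general $z$, the frame $\rho_j(z)$ has an open orbit in $\Pi^j$. By Lemma \ref{lem:open}, the point $\xi(z)$ then has an open orbit in $X$.

Let $C_i\subseteq X\times Y_{w_i}$ be the vector bundle with fibers $U(\rho)\cap\T(E')$ over the orbit of $(\rho_j(z_i),E_i(t))$. It is smooth. It also submerses onto the homogeneous space $Y_{w_i}$, so its fiber over $E_i(t)$ is a smooth subvariety of $X$. Let $\mathcal N\subseteq\xi^*TX$ be the subsheaf of vertical vector fields that are tangent to this fiber at each $z_i$.

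Let $C$ be the scheme of pairs $(t',\xi')$, where $t'\in\A$ and $\xi'$ is a section of $X_{t'}$ with $(\xi'(z_i),E_i(t'))\in C_i$ for all $i$. Without the conditions at the $z_i$, every component through $(t,\xi)$ has dimension at least $\dim\A+\chi(\xi^*TX)$. This is the standard bound for relative Hilbert schemes \cite[Theorem I.2.15]{Ko}. The conditions are locally given by $\sum_i\operatorname{codim}C_i$ equations. Hence
\begin{equation}\label{eq:dim}
\dim_{(t,\xi)}C\ge\dim\A+\chi(\mathcal N).
\end{equation}

First-order deformations give an exact sequence
\[0\to H^0(\mathcal N)\to T_{(t,\xi)}C\to T_t\A\to H^1(\mathcal N).\]
Its last map is the Kodaira--Spencer map to $H^1(\mathcal A_t)$, followed by the map induced by the infinitesimal action $\mathcal A_t\to\mathcal N$. The first of these is onto because $t$ is versal. The action has torsion cokernel, because $\xi$ lies generically in an open orbit. So it is onto on $H^1$.

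Therefore $T_{(t,\xi)}C$ has dimension $\dim\A+\chi(\mathcal N)$. By (\ref{eq:dim}), $C$ is smooth at $(t,\xi)$.

\smallskip
\emph{Conclusion.} We showed that every coordinate line lifts to $C$ through $(t,\xi)$. So $C\to\A$ is a submersion there, and $x_j$ extends to a section of $K$ on a neighborhood of $t$. This holds for every $j$. As in the proof of Theorem \ref{thm:main}, it follows that $\dim K(t)$ has its general value. By Lemma \ref{lem:qcrit}, the invariant is nonzero exactly when the output has $K(t)=0$.\hfill\qedsymbol

\section{Monk's Rule and Longer Flags}

We close with two consequences and one limitation. The proof of Theorem \ref{thm:crit} shows that the tuples of flags whose Schubert cells meet form a set of codimension $\kappa-\delta$. So Algorithm \ref{alg} also computes how special the flags must be for a vanishing Schubert problem to acquire a solution in the cells.

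Combined with Monk's rule, in Chevalley's form for $G/P$, Theorem \ref{thm:main} finds a term of any nonzero product $\gamma$ of Schubert classes. Suppose $\gamma\cdot[\Omega_v]$ is nonzero and of positive dimension. It is effective, so its product with an ample class is nonzero. By Monk's rule, $\gamma\cdot[\Omega_{v'}]\ne0$ for one of the at most $N^2$ Schubert divisors $\Omega_{v'}\subset\Omega_v$, and we can test each of them. Starting from $\Omega_v=G/P$, we descend until the product has dimension zero. The class dual to the last $[\Omega_v]$ occurs in $\gamma$.

The search depends on $P$ having finitely many orbits on $\T$. By the classification of Hille and R\"ohrle \cite{HR}, this fails for flag varieties with many steps. The orbit of an excess tangent vector can then vary continuously, and our argument no longer shows that the vector persists. We have not been able to treat the complete flag variety of type D.

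\end{document}
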